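\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{example}[thm]{Example}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\AA{\mathbb{A}}
\def\CC{\mathbb{C}}
\def\preper{\mathrm{PrePer}}
\numberwithin{equation}{section}

\begin{document}

\title{Endomorphisms of projective space with long rational cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove new lower bounds for the constant in the Morton--Silverman conjecture in dimension at least two. For fixed $N$, we construct degree-$d$ endomorphisms of $\PP^N$ over $\QQ$ with a rational cycle of length $\gg_N d^{N(N+1)/2}$, although such maps depend on only $O_N(d^N)$ parameters. For fixed $d\geq 2$, we construct rational cycles of length at least $N^{(d-o(1))N}$. Thus the constant is not $O_N(d^N)$ in any dimension $N\geq 2$, and it grows faster than exponentially with $N$ in every degree.
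\end{abstract}
\maketitle

\section{Introduction}

Let $N\geq 1$ and $d\geq 2$, and let $f$ be a degree-$d$ endomorphism of $\PP^N$ over $\QQ$, that is, a map given by $N+1$ rational forms of degree $d$ with no common zero in $\PP^N(\CC)$. A point $\alpha$ is \emph{preperiodic} if some iterate $f^m(\alpha)$ is periodic. The least such $m\geq 0$ is the \emph{tail length} of $\alpha$, and the exact period of $f^m(\alpha)$ is its \emph{eventual period}. We write $\preper(f,\QQ)$ for the set of preperiodic points in $\PP^N(\QQ)$.

There are two elementary ways to make this set large. Since $f$ depends on $(N+1)\binom{N+d}{d}-1$ parameters, one can interpolate it through $O_N(d^N)$ points in general position. One can also take a product of $N$ polynomials in one variable, each with about $d$ rational preperiodic points. The following questions ask whether these constructions have the right order of magnitude.

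\begin{question}
\label{quest degree}
For fixed $N\geq 2$, is $|\preper(f,\QQ)| = O_N(d^N)$?
\end{question}

\begin{question}
\label{quest dimension}
For fixed $d\geq 2$, is $|\preper(f,\QQ)|$ at most exponential in $N$?
\end{question}

We show that both answers are negative, even if one counts only the points of a single cycle of a polynomial map. A polynomial map $F:\AA^N\to\AA^N$ of degree $d$ is \emph{regular} if the degree-$d$ parts of its components have no common zero in $\CC^N\setminus\{0\}$. A regular map extends to a degree-$d$ endomorphism of $\PP^N$. We call $F$ \emph{monic} if, for each $i$, its $i$th component is $x_i^d$ plus terms of total degree less than $d$. Monic maps are regular.

\begin{thm}
\label{thm degree intro}
Let $N\geq 1$, and let $d$ be sufficiently large in terms of $N$. For all integers $m\geq 0$ and $n\geq 1$ with
\[
    m+n\leq \left\lfloor \frac{d-1}{N^2}\right\rfloor^{N(N+1)/2},
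\]
there is a monic degree-$d$ polynomial map of $\AA^N$ over $\QQ$ having a rational point of tail length $m$ and eventual period $n$.
\end{thm}

\begin{thm}
\label{thm dimension intro}
For each $d\geq 2$ there is a constant $\theta_d>0$ such that, for all sufficiently large $N$, some regular degree-$d$ polynomial map of $\AA^N$ over $\QQ$ has a periodic point in $\ZZ^N$ of exact period at least
\[
    \left(\frac{\theta_d N}{(\log N)^2}\right)^{dN}.
\]
\end{thm}

Define
\begin{align*}
    B_{N,d} &:= \sup_f |\preper(f,\QQ)|,\\
    P_{N,d} &:= \sup_f\, \sup\{n : f \text{ has a point of exact period $n$ in }\PP^N(\QQ)\},
\end{align*}
where $f$ runs over the degree-$d$ endomorphisms of $\PP^N$ over $\QQ$. Clearly $P_{N,d}\leq B_{N,d}$.

Each set $\preper(f,\QQ)$ is finite by a theorem of Northcott \cite{northcott}. Morton and Silverman \cite{MS} conjecture that there is a uniform bound, depending only on $N$, $d$ and the degree of the ground field; in particular $B_{N,d}<\infty$. Fakhruddin \cite{fakhruddin} showed that their conjecture implies the uniform boundedness of torsion on abelian varieties. As far as we know, $B_{N,d}$ has not been proved finite for any pair $(N,d)$.

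The problem of how fast such a bound must grow is surveyed by Hutz in \cite{hutz2026}. The growth rates recorded there are linear in $d$ and superpolynomial in $N$. For $N=1$, Doyle and Hyde \cite{DH} found polynomials of degree at most $d$ with $d+\lfloor\log_2 d\rfloor$ rational preperiodic points, sharpening a consequence of work of Cohen, Shpilka and Tal \cite{CST}. They also gave explicit degree-$d$ polynomials with at least $d+6$ such points, whose products show that $B_{N,d}\geq (d+6)^N$. For $d=2$ and $N\geq 3$, Hutz \cite{hutz2010} constructed rational cycles of length $\binom{N+2}{2}+\lfloor\frac{N-1}{2}\rfloor$, and he used products to show that $P_{N,2}$ outgrows every power of $N$. In the related setting of plane automorphisms, Kim, Krieger, Postolache and Szeto \cite{KKPS} used the polynomials of \cite{DH} to obtain H\'enon maps of odd degree $d$ with $(d-4)^2$ rational periodic points, and with cycles of length linear in $d$.

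Theorems \ref{thm degree intro} and \ref{thm dimension intro} immediately give the following bounds.

\begin{cor}
\label{cor lower bounds}
\leavevmode
\begin{enumerate}
    \item For each $N\geq 1$ there is $\eta_N>0$ such that $B_{N,d}\geq P_{N,d}\geq \eta_N\, d^{N(N+1)/2}$ for all $d\geq 2$.
    \item For each $d\geq 2$ we have $B_{N,d}\geq P_{N,d}\geq N^{(d-o(1))N}$ as $N\to\infty$.
\end{enumerate}
In particular, Question \ref{quest degree} has a negative answer for every $N\geq 2$, and Question \ref{quest dimension} has a negative answer for every $d\geq 2$.
\end{cor}

Although the two bounds come from different constructions, they describe the same quantity. The product $\prod_{k=1}^N\binom{d+k}{k}$ has order $d^{N(N+1)/2}$ for fixed $N$, and it equals $N^{(d+o(1))N}$ for fixed $d$. We prove no upper bounds, and we do not know whether this product reflects the truth.

\begin{question}
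Is $\log B_{N,d}\sim \sum_{k=1}^N \log\binom{d+k}{k}$ when one of $N$, $d$ is fixed and the other tends to infinity?
\end{question}

\subsection{Compression into a hypersurface}

For a positive integer $m$, put $[m]:=\{1,\ldots,m\}$. Our terminology follows the \emph{dynamical compression} of Doyle and Hyde \cite{DH}. They look for degree-$d$ polynomials with $f([m])\subseteq[n]$, where $m\geq n>d+1$. The set $[m]$ is too large for $f$ to be prescribed on it freely, but no point needs individual attention once the whole set is known to land in a small target.

Our constructions are loosely analogous, with a different notion of smallness. In \cite{DH} the target has small height, and the polynomials are found by the geometry of numbers. Here the target lies on a subvariety of small degree, and linear algebra is enough. In dimension one such a subvariety contains only a few points, so nothing is gained. In higher dimension, a single line can receive arbitrarily many points, and a map can be prescribed on the whole line at once. A first instance of this saving appears in Hutz \cite{hutz2010}, who lengthens a quadratic cycle by using that three points of a line determine the image of a fourth.

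\begin{example}
\label{ex three}
Let $M:=\binom{d+1}{2}$. By Lemma \ref{lem descartes}, there is a polynomial $g(z,w)$ of degree less than $d$ such that $w^d+g(z,w)$ takes the value $b$ at $(b,b^d)$ for every $b\in[M]$. This polynomial compresses $M$ points of the plane into one coordinate. The regular map
\[
    F(y,z,w):=(w^d+g(z,w),\ z^d+y-w,\ y^d)
\]
sends $(a,b,b^d)$ to $(b,a,a^d)$ for all $a,b\in[M]$. Hence $F$ has at least $M^2>d^4/4$ rational periodic points in $\PP^3$.
\end{example}

Let $F$ be a polynomial map of $\AA^N$ over $\QQ$, let $h\in\QQ[x_1,\ldots,x_N]$, and let $p\in\QQ^N$. We say that $h$ \emph{compresses the orbit of $p$ for time $L$} if
\[
    h(F^i(p))=0 \quad\text{for } 0\leq i<L,\qquad\text{and}\qquad h(F^L(p))\neq 0.
\]
The next proposition, proved in Section \ref{sec main}, turns a compressed orbit into a preperiodic one.

\begin{prop}
\label{prop closing}
Suppose that $F$ is monic of degree $d$, that $\deg h<d$, and that $h$ compresses the orbit of a rational point for time $L$. If $m\geq 0$, $n\geq 1$ and $m+n\leq L+1$, then some monic degree-$d$ map of $\AA^N$ over $\QQ$ has a rational point of tail length $m$ and eventual period $n$.
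\end{prop}

To prove Theorem \ref{thm degree intro}, we show that adding an $N$th coordinate multiplies the time of compression by a factor $\gg_N d^N$. That proof makes several generic choices. In the plane they can be avoided, which gives our last result.

\begin{thm}
\label{thm plane intro}
For every $d\geq 3$ there is an explicit monic degree-$d$ polynomial map of $\AA^2$ over $\QQ$ with a cycle in $\ZZ^2$ of length greater than $2d^3/27$.
\end{thm}

\section{Rational cycles in large degree}
\label{sec degree}

In this section we prove Theorem \ref{thm degree intro} by induction on $N$. Given a compressed orbit in $\AA^{N-1}$, we add a coordinate $y$ and let it evolve by $y\mapsto y^d$. Any number of initial values of $y$ can then follow the old orbit at no cost, and they all arrive on one line. We would like to send each of them back to the start with the next value of $y$. Direct interpolation on a line handles only $d+1$ points. We therefore spend $N-1$ iterates bending the line into a curve on which about $d^N$ values can be interpolated, and we use one more iterate to return.

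All polynomials in this section have rational coefficients. For polynomial maps $F$ and $F'$, we write $F'\equiv F \pmod h$ if $h$ divides every component of $F'-F$.

\subsection{Flexible curves}

By a \emph{curve} we mean an element $\gamma\in\QQ[z]^N$. Its degree is the largest degree of a component. We say that $\gamma$ is \emph{$(e,r)$-flexible} if every class in $\QQ[z]/(z^{r+1})$ is represented by $P\circ\gamma$ for some $P\in\QQ[x_1,\ldots,x_N]$ of degree at most $e$. On a flexible curve, a map can be prescribed either along a jet or at a finite set of points.

\begin{lemma}
\label{lem steer}
Let $\gamma$ be an $(e,r)$-flexible curve, let $F$ be a polynomial map of $\AA^N$, and let $h$ be a polynomial with $h(\gamma(0))\neq 0$.
\begin{enumerate}
    \item For every curve $\beta$, there is a polynomial map $g$ of degree at most $e$ such that
    \[
        (F+hg)\circ\gamma\equiv\beta \pmod{z^{r+1}}.
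    \]
    \item Every infinite set $S\subseteq\QQ$ contains elements $z_1,\ldots,z_r$ with the following property. For all $t_1,\ldots,t_r\in\QQ^N$, there is a polynomial map $g$ of degree at most $e$ such that $(F+hg)(\gamma(z_i))=t_i$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The class of $h\circ\gamma$ is a unit in $\QQ[z]/(z^{r+1})$. By flexibility we may choose $g$, one component at a time, so that $g\circ\gamma\equiv(\beta-F\circ\gamma)/(h\circ\gamma)$.

(2) The space $V:=\{P\circ\gamma:\deg P\leq e\}\subseteq\QQ[z]$ has dimension at least $r+1$. Let $S'$ be the set of elements of $S$ at which $h\circ\gamma$ does not vanish. It is infinite, so no nonzero element of $V$ vanishes on it. Hence the evaluations at points of $S'$ span the dual of $V$, and we may choose $z_1,\ldots,z_r\in S'$ whose evaluations are linearly independent. The values $g(\gamma(z_i))$ can then be prescribed arbitrarily, and we take them to be $(t_i-F(\gamma(z_i)))/h(\gamma(z_i))$.
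\end{proof}

The following lemma is the source of our gain. Controlling a curve to order $\delta^j$ is enough to make it flexible to order $\delta^{j+1}$.

\begin{lemma}
\label{lem gain}
Let $\delta\geq 2$, let $0\leq j\leq N-1$, and let $q\in\QQ^N$. If $\gamma$ is a curve with
\[
    \gamma(z)\equiv q+\big(z,z^{\delta},\ldots,z^{\delta^j},0,\ldots,0\big)\pmod{z^{\delta^j+1}},
\]
then $\gamma$ is $(N\delta,\delta^{j+1})$-flexible.
\end{lemma}

\begin{proof}
For $0\leq i\leq j$, the polynomial $(x_{i+1}-q_{i+1})\circ\gamma$ vanishes at $z=0$ to order exactly $\delta^i$. Every integer $s$ with $0\leq s\leq\delta^{j+1}$ can be written as $\sum_{i=0}^j\alpha_i\delta^i$ with $0\leq\alpha_i\leq\delta$. Then
\[
    P_s:=\prod_{i=0}^j(x_{i+1}-q_{i+1})^{\alpha_i}
\]
has degree at most $N\delta$, and $P_s\circ\gamma$ vanishes to order exactly $s$. The classes of the $P_s\circ\gamma$ therefore form a basis of $\QQ[z]/(z^{\delta^{j+1}+1})$.
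\end{proof}

\subsection{Returning from a line}

We will assume that the integers $d$ and $\delta\geq 2$ satisfy
\begin{equation}
\label{eqn hypothesis}
    d>N^2\delta\qquad\text{and}\qquad \binom{\delta+k}{k}>\delta d^{k-2}+1\quad\text{for } 2\leq k\leq N.
\end{equation}
If \eqref{eqn hypothesis} holds for $N$, then it holds for $N-1$. The next proposition sends $\delta^N$ points of a line to arbitrary targets in $N$ steps, without changing the map on a given hypersurface.

\begin{prop}
\label{prop return}
Let $N\geq 2$, assume \eqref{eqn hypothesis}, and put $M:=\delta^N$. Let $F$ be a monic degree-$d$ map of $\AA^N$, let $h$ be a polynomial of degree at most $(N-1)^2\delta$, let $p\in\QQ^{N-1}$ satisfy $h(p,0)\neq 0$, and let $S\subseteq\QQ$ be infinite.

Then there are $z_1,\ldots,z_M\in S$ and a nonzero multiple $h'$ of $h$, of degree at most $N^2\delta$, with the following property. For all $t_1,\ldots,t_M\in\QQ^N$, there is a monic degree-$d$ map $F'\equiv F\pmod h$ such that, for every $i\in[M]$,
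\[
    h'\big((F')^j(p,z_i)\big)=0\quad\text{for } 0\leq j<N,\qquad\text{and}\qquad (F')^N(p,z_i)=t_i.
\]
\end{prop}

\begin{proof}
For $0\leq j\leq N-1$ we construct a monic degree-$d$ map $F_j$, a polynomial $h_j$ and a curve $\gamma_j$ such that
\begin{enumerate}[label=(\alph*)]
    \item $\deg h_j\leq((N-1)^2+j)\delta$ and $\deg\gamma_j\leq d^j$,
    \item $h_j(\gamma_j(0))\neq 0$,
    \item $\gamma_j$ is $(N\delta,\delta^{j+1})$-flexible,
    \item if $j\geq 1$, then $h_{j-1}\mid h_j$, \ $h_j\circ\gamma_{j-1}=0$, \ $F_j\equiv F_{j-1}\pmod{h_{j-1}}$, and $\gamma_j=F_j\circ\gamma_{j-1}$.
\end{enumerate}
By (a), any polynomial or polynomial map $g$ of degree at most $N\delta$ satisfies
\begin{equation}
\label{eqn budget}
    \deg(h_jg)\leq\big((N-1)^2+(N-1)+N\big)\delta=N^2\delta<d.
\end{equation}
In particular, adding such a map $h_jg$ to a monic map leaves it monic.

Begin with $F_0:=F$, $h_0:=h$ and $\gamma_0(z):=(p,z)$. Properties (a) and (b) are clear, and (c) holds because $x_N^s\circ\gamma_0=z^s$.

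Suppose that $j\leq N-2$ and that $F_j,h_j,\gamma_j$ have been constructed. Composition with $\gamma_j$ maps the polynomials of degree at most $\delta$, which form a space of dimension $\binom{\delta+N}{N}$, to polynomials in $z$ of degree at most $\delta d^{N-2}$. By \eqref{eqn hypothesis}, there is a nonzero $\phi_j$ of degree at most $\delta$ with $\phi_j\circ\gamma_j=0$. Put $h_{j+1}:=h_j\phi_j$. This polynomial is nonzero, so we may choose $q\in\QQ^N$ with $h_{j+1}(q)\neq 0$. By (b), (c) and Lemma \ref{lem steer}(1), there is a map $g_j$ of degree at most $N\delta$ such that
\[
    (F_j+h_jg_j)\circ\gamma_j\equiv q+\big(z,z^\delta,\ldots,z^{\delta^{j+1}},0,\ldots,0\big)\pmod{z^{\delta^{j+1}+1}}.
\]
There is room for these $j+2$ powers of $z$ because $j+2\leq N$. Put $F_{j+1}:=F_j+h_jg_j$ and $\gamma_{j+1}:=F_{j+1}\circ\gamma_j$. The map $F_{j+1}$ is monic by \eqref{eqn budget}. Properties (a) and (d) hold by construction, (b) holds because $\gamma_{j+1}(0)=q$, and (c) is Lemma \ref{lem gain}. This completes the construction.

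The curve $\gamma_{N-1}$ is $(N\delta,M)$-flexible. Apply Lemma \ref{lem steer}(2) to $\gamma_{N-1}$, $F_{N-1}$ and $h_{N-1}$ to obtain $z_1,\ldots,z_M\in S$. The polynomials of degree at most $\delta$ in each variable form a space of dimension $(\delta+1)^N>M$. Hence some nonzero $\psi$ of degree at most $N\delta$ vanishes at all of the points $\gamma_{N-1}(z_i)$. Put $h':=h_{N-1}\psi$. This is a nonzero multiple of $h$, and $\deg h'\leq N^2\delta$ by \eqref{eqn budget}.

Given $t_1,\ldots,t_M$, Lemma \ref{lem steer}(2) provides $g$ of degree at most $N\delta$ such that $F':=F_{N-1}+h_{N-1}g$ sends $\gamma_{N-1}(z_i)$ to $t_i$. The map $F'$ is monic by \eqref{eqn budget}, and (d) shows that $F'\equiv F_j\pmod{h_j}$ for all $j$. For $1\leq j\leq N-1$, the polynomial $h_j$ vanishes on $\gamma_{j-1}$, so
\[
    F'\circ\gamma_{j-1}=F_j\circ\gamma_{j-1}=\gamma_j.
\]
Thus $(F')^j(p,z_i)=\gamma_j(z_i)$ for $0\leq j\leq N-1$, and $(F')^N(p,z_i)=t_i$. Finally, $h'$ vanishes at $\gamma_j(z_i)$ for $j\leq N-2$ because $h_{j+1}\mid h'$, and for $j=N-1$ because $\psi\mid h'$.
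\end{proof}

\subsection{Main result}
\label{sec main}

We can now produce orbits that stay compressed for a long time.

\begin{thm}
\label{thm compressed}
Let $N\geq 1$ and assume \eqref{eqn hypothesis}. There are a monic degree-$d$ map of $\AA^N$ and a polynomial of degree at most $N^2\delta$ which compresses the orbit of a rational point for a time $L\geq\delta^{N(N+1)/2}$.
\end{thm}

\begin{proof}
For $N=1$, choose $g$ of degree less than $\delta$ so that $F(x):=x^d+g(x)$ satisfies $F(i)=i+1$ for $i\in[\delta]$. Then $\prod_{i=1}^\delta(x-i)$ compresses the orbit of $1$ for time $\delta$.

Let $N\geq 2$. By induction there are a monic degree-$d$ map $G$ of $\AA^{N-1}$ and a polynomial $h$ of degree at most $(N-1)^2\delta$ which compresses the orbit of some $p_0\in\QQ^{N-1}$ for a time $L_0\geq\delta^{N(N-1)/2}$. Write points of $\AA^N$ as $(x,y)$ with $x\in\AA^{N-1}$, and regard $h$ as a polynomial on $\AA^N$ that does not involve $y$. We apply Proposition \ref{prop return} to $h$ and
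\[
    F(x,y):=(G(x),y^d),\qquad p:=G^{L_0}(p_0),\qquad S:=\{a^{d^{L_0}}:a\in\ZZ_{>0}\}.
\]
This gives a polynomial $h'$ and elements $z_i=a_i^{d^{L_0}}$ for $i\in[M]$, where $M=\delta^N$. Choose $q\in\QQ^N$ with $h'(q)\neq 0$, and let $F'$ be the map provided by the proposition for the targets
\[
    t_i:=(p_0,a_{i+1})\quad\text{for } i<M,\qquad t_M:=q.
\]

The maps $F'$ and $F$ agree wherever $h$ vanishes. Therefore
\[
    (F')^s(p_0,a_i)=\big(G^s(p_0),a_i^{d^s}\big)\qquad\text{for } 0\leq s\leq L_0.
\]
For $s<L_0$ this point is a zero of $h$, hence of $h'$. For $s=L_0$ it is $(p,z_i)$. By Proposition \ref{prop return}, the polynomial $h'$ also vanishes at $(F')^s(p_0,a_i)$ for $L_0\leq s<L_0+N$, and $(F')^{L_0+N}(p_0,a_i)=t_i$.

So the orbit of $(p_0,a_1)$ visits $(p_0,a_2),\ldots,(p_0,a_M)$ in turn, and it first leaves the hypersurface $h'=0$ when it reaches $q$. Hence $h'$ compresses it for time
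\[
    M(L_0+N)\geq\delta^N\cdot\delta^{N(N-1)/2}=\delta^{N(N+1)/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop closing}]
Let $p_i:=F^i(p)$ be the compressed orbit. The points $p_0,\ldots,p_L$ are distinct. Indeed, if $p_i=p_j$ with $i<j\leq L$, then $p_L=p_{L-j+i}$ would be a zero of $h$. The map
\[
    F':=F+\frac{h}{h(p_L)}\big(p_{L+1-n}-F(p_L)\big)
\]
is monic of degree $d$. It sends $p_i$ to $p_{i+1}$ for $i<L$, and it sends $p_L$ to $p_{L+1-n}$. Thus $p_{L+1-n-m}$ has tail length $m$ and eventual period $n$ under $F'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm degree intro}]
Put $\delta:=\lfloor(d-1)/N^2\rfloor$, so that $d>N^2\delta$. For $2\leq k\leq N$ we have $\binom{\delta+k}{k}\geq\delta^k/k!\gg_N d^k$ as $d\to\infty$, while $\delta d^{k-2}+1\leq d^{k-1}+1$. Hence $\delta\geq 2$ and \eqref{eqn hypothesis} hold for all sufficiently large $d$. Now combine Theorem \ref{thm compressed} with Proposition \ref{prop closing}.
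\end{proof}

\section{Rational cycles in large dimension}
\label{sec dimension}

The induction above uses up part of the degree in each new dimension, so it does not apply when $d$ is fixed. To prove Theorem \ref{thm dimension intro}, we extend Example \ref{ex three} instead. We simulate a counter with about $N$ digits, each of which takes $N^{d-o(1)}$ values. Almost every digit is compressed into a single coordinate. The digits pass one at a time through a block of $o(N)$ coordinates, where they are spread out far enough to be read by interpolation.

Throughout this section we fix $d\geq 2$ and $k\geq 1$, and we put
\[
    b:=d^k,\qquad M:=b^d=d^{kd}.
\]

\subsection{Three lemmas}

The first lemma lets us work with maps that are not regular. For a polynomial $P$ of degree at most $d$, let $P^{(d)}$ denote its homogeneous part of degree $d$.

\begin{lemma}
\label{lem regular}
Let $X\subseteq\QQ^N$, and let $I$ be the space of rational polynomials of degree at most $d$ that vanish on $X$. Let $G=(G_1,\ldots,G_N)$ be a polynomial map over $\QQ$ of degree at most $d$. Suppose that the forms $G_i^{(d)}$, together with the forms $P^{(d)}$ for $P\in I$, have no common zero in $\CC^N\setminus\{0\}$. Then some regular degree-$d$ map over $\QQ$ agrees with $G$ on $X$.
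\end{lemma}

\begin{proof}
Let $V$ be the complex span of the forms $P^{(d)}$ with $P\in I$, and let
\[
    Z:=\{(v,\xi)\in V^N\times\PP^{N-1}(\CC): G_i^{(d)}(\xi)+v_i(\xi)=0\text{ for all } i\}.
\]
If every element of $V$ vanishes at $\xi$, then the fiber of $Z$ over $\xi$ is empty by hypothesis. Otherwise the fiber is an affine subspace of codimension $N$ in $V^N$. Hence $\dim Z<\dim V^N$, and the projection of $Z$ to $V^N$ is not Zariski dense. The tuples $(P_1^{(d)},\ldots,P_N^{(d)})$ with $P_i\in I$ are Zariski dense in $V^N$, so one of them lies outside this projection. Then $G+(P_1,\ldots,P_N)$ has the required properties.
\end{proof}

The second lemma describes the powers of a digit that we will compute. As in Kronecker substitution, they are chosen using base-$b$ expansions. For $0\leq s\leq kd$, let
\[
    E_s:=\{jb^i: 1\leq j\leq b,\ 0\leq i<d\}\cap[d^s].
\]

\begin{lemma}
\label{lem exponents}
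\leavevmode
\begin{enumerate}
    \item We have $E_0=\{1\}$, $d^s\in E_s$ and $|E_s|\leq db$.
    \item If $s<kd$, then every element of $E_{s+1}$ is a sum of at most $d$ elements of $E_s$.
    \item If $e\in E_s$ and $e<d^s$, then there is $u\geq 1$ with $e+u\in E_s$ and $e-u\in E_s\cup\{0\}$.
    \item Every integer $e$ with $0\leq e<M$ is a sum of at most $d$ elements of $E_{kd}\setminus\{M\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $s=ki+r$ with $0\leq i<d$ and $0\leq r\leq k$. Then $d^s=d^rb^i\in E_s$. The other assertions are clear.

(2) Let $e=jb^i\in E_{s+1}$. The cases $e\leq d^s$ and $e=d^{s+1}$ follow from the definition and from (1). Otherwise $b^i$ is a power of $d$ smaller than $d^{s+1}$, so $u:=d^s/b^i$ is an integer, and $u<j<du$. Thus $j$ is a sum of at most $d$ elements $j'\in[u]$. Each $j'b^i$ lies in $E_s$, since $u<b$.

(3) As $e<b^d$, we may write $e=jb^i$ with $1\leq j<b$ and $0\leq i<d$. Take $u:=b^i$. This power of $d$ is smaller than $d^s$, so it divides $d^s$. Hence $e+u=(j+1)b^i\leq d^s$, and the claim follows.

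(4) Expand $e$ in base $b$.
\end{proof}

The third lemma is the usual counter, run on a shift register. We regard $1,\ldots,M-1$ as digits and $M$ as a marker. For $\nu\in[M]$ and a carry $c\in\{0,1\}$, define
\[
    \big(\alpha(\nu,c),\kappa(\nu,c)\big):=
    \begin{cases}
        (M,1) & \text{if }\nu=M,\\
        (1,1) & \text{if }\nu=M-1\text{ and } c=1,\\
        (\nu+c,0) & \text{otherwise.}
    \end{cases}
\]
Note that $\alpha(\nu,0)=\nu$ for all $\nu$. For $R\geq 2$, let $\Phi$ be the self-map of $[M]^R\times\{0,1\}$ given by
\[
    \Phi(\nu_1,\ldots,\nu_R;c):=\big(\alpha(\nu_R,c),\nu_1,\ldots,\nu_{R-1};\kappa(\nu_R,c)\big).
\]

\begin{lemma}
\label{lem counter}
The map $\Phi$ has a cycle of length at least $(M-1)^{R-1}$.
\end{lemma}

\begin{proof}
To a state with $\nu_R=M$ and $\nu_1,\ldots,\nu_{R-1}<M$, attach the integer
\[
    \sum_{i=1}^{R-1}(\nu_{R-i}-1)(M-1)^{i-1}.
\]
In $R$ steps, the entries $\nu_R,\nu_{R-1},\ldots,\nu_1$ are processed in this order and return to their positions. The marker sets the carry to $1$, and the remaining steps perform addition with carry in base $M-1$. So $\Phi^R$ preserves the set of such states and adds $1$ to the attached integer modulo $(M-1)^{R-1}$. The orbit of such a state is finite, and every residue occurs in it infinitely often. Its eventual cycle therefore contains at least $(M-1)^{R-1}$ states.
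\end{proof}

\subsection{Realizing the counter}

Let $t:=\lfloor\log_2M\rfloor+1$, and put
\[
    W:=2t+3+\sum_{s=0}^{kd}|E_s|.
\]

\begin{thm}
\label{thm dimension}
For every $N>W$, some regular degree-$d$ map of $\AA^N$ over $\QQ$ has a cycle in $\ZZ^N$ of length at least $(M-1)^{N-W+kd+1}$.
\end{thm}

\begin{proof}
Put $\ell:=N-W$ and $R:=\ell+kd+2$. We encode a state $(\nu_1,\ldots,\nu_R;c)$ as the point of $\ZZ^N$ with coordinates
\begin{align*}
    y_i&=\nu_i^{\,d^{i-1}} &&(1\leq i\leq\ell),\\
    x_{s,e}&=\big(\nu_{\ell+1+s}^{\,d^\ell}\big)^e &&(0\leq s\leq kd,\ e\in E_s),\\
    v_{\epsilon,j}&=\text{the $j$th binary digit of }\alpha(\nu_R,\epsilon) &&(\epsilon\in\{0,1\},\ 0\leq j<t),\\
    w_\epsilon&=\kappa(\nu_R,\epsilon) &&(\epsilon\in\{0,1\}),
\end{align*}
together with $c$ itself. There are $\ell+W=N$ coordinates. The encoding is injective, because $\alpha(\nu_R,0)=\nu_R$. Let $X\subseteq\ZZ^N$ be its image.

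We first observe:
\begin{itemize}
    \item[$(*)$] Every rational-valued function of $\nu_{R-1}$ is given on $X$ by a polynomial of degree at most $d$ in the coordinates $x_{kd,e}$ with $e<M$.
\end{itemize}
Indeed, $z:=\nu_{R-1}^{\,d^\ell}$ takes $M$ distinct values, so by Lagrange interpolation such a function is a rational linear combination of $1,z,\ldots,z^{M-1}$. Since $x_{kd,e}=z^e$, Lemma \ref{lem exponents}(4) expresses each of these powers as a monomial of the required kind.

Next we define a polynomial map $G$ of degree at most $d$ which induces $\Phi$ on $X$. We use a prime to denote the component of $G$ corresponding to a coordinate. Let
\[
    y_1':=\sum_{j=0}^{t-1}2^j\big((1-c)v_{0,j}+cv_{1,j}\big),\qquad c':=(1-c)w_0+cw_1.
\]
These have degree $2\leq d$, and on $X$ they equal $\alpha(\nu_R,c)$ and $\kappa(\nu_R,c)$. Let
\[
    y_{i+1}':=y_i^d\quad(1\leq i<\ell),\qquad x_{0,1}':=y_\ell^d.
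\]
For $s<kd$ and $e\in E_{s+1}$, use Lemma \ref{lem exponents}(2) to write $e=e_1+\cdots+e_r$ with $r\leq d$ and $e_i\in E_s$, and let $x_{s+1,e}':=x_{s,e_1}\cdots x_{s,e_r}$. For $e=d^{s+1}$ this gives
\[
    x_{s+1,d^{s+1}}'=x_{s,d^s}^{\,d}.
\]
Finally, the required values of $v_{\epsilon,j}'$ and $w_\epsilon'$ are functions of $\nu_{R-1}$, so $(*)$ supplies these components. By construction, $G$ sends the encoding of a state to the encoding of its image under $\Phi$.

It remains to verify the hypothesis of Lemma \ref{lem regular}. Let $\xi\in\CC^N$ be a common zero of the forms appearing there. We check that every coordinate vanishes at $\xi$.
\begin{enumerate}
    \item Let $v$ be one of $v_{\epsilon,j}$, $w_\epsilon$, $c$. Then $v^d-v$ vanishes on $X$, so $v(\xi)=0$.
    \item Each $y_i^d$ is a component of $G$, and so is $x_{s,d^s}^{\,d}$ for $s<kd$. Hence $y_i(\xi)=0$ for all $i$, and $x_{s,d^s}(\xi)=0$ for $s<kd$.
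    \item Let $0\leq s\leq kd$, let $e\in E_s$ with $e<d^s$, and choose $u$ as in Lemma \ref{lem exponents}(3). With the convention $x_{s,0}:=1$, the polynomial
    \[
        x_{s,e}^{\,d}-x_{s,e}^{\,d-2}x_{s,e-u}x_{s,e+u}
    \]
    vanishes on $X$. If $e=u$, its degree-$d$ part is $x_{s,e}^{\,d}$. If $e>u$, it is homogeneous, and $x_{s,e-u}(\xi)=0$ by induction on $e$. In both cases $x_{s,e}(\xi)=0$.
    \item By $(*)$, there is a polynomial $Q$ of degree at most $d$ in the $x_{kd,e}$ with $e<M$ such that $x_{kd,M}^{\,d}-Q$ vanishes on $X$. By (3) we have $Q^{(d)}(\xi)=0$, so $x_{kd,M}(\xi)=0$.
\end{enumerate}
Thus $\xi=0$. Lemma \ref{lem regular} now gives a regular degree-$d$ map which induces $\Phi$ on $X$. By Lemma \ref{lem counter}, it has a cycle in $X$ of length at least $(M-1)^{R-1}$, and $R-1=N-W+kd+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm dimension intro}]
For large $N$, let $k$ be the largest integer with $b=d^k\leq N/(\log N)^2$. Lemma \ref{lem exponents}(1) gives $W=O_d(kb)=O_d(N/\log N)$, so $N>W$. Moreover $b>N/(d(\log N)^2)$, so
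\[
    \log(M-1)=d(\log N-2\log\log N)+O_d(1).
\]
The logarithm of the cycle length in Theorem \ref{thm dimension} is therefore at least
\[
    (N-W)\log(M-1)=dN(\log N-2\log\log N)+O_d(N).\qedhere
\]
\end{proof}

\section{Examples of long cycles in the plane in every degree}
\label{sec plane}

When $N=2$, the flexible curve of Section \ref{sec degree} can be replaced by the graph of $z\mapsto z^d$, and no generic choices are needed.

\begin{lemma}
\label{lem descartes}
Let $0\leq e<d$ and $M:=\binom{e+2}{2}$, and let $z_1,\ldots,z_M$ be distinct positive rational numbers. For any $t_1,\ldots,t_M\in\QQ$, there is a unique $g\in\QQ[x,y]$ of degree at most $e$ with $g(z_i,z_i^d)=t_i$ for all $i$.
\end{lemma}

\begin{proof}
The $M$ monomials $x^iy^j$ with $i+j\leq e$ restrict to the powers $z^{i+dj}$, which are distinct because $i<d$. By Descartes' rule of signs, a nonzero real polynomial with at most $M$ terms has at most $M-1$ positive roots. So evaluation at the $M$ points is injective, and hence bijective.
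\end{proof}

Fix $T$ with $1\leq T\leq d-1$, and put $M:=\binom{d+1-T}{2}$. Let
\[
    H(x):=\prod_{t=1}^T(x-t),\qquad \Lambda(x):=\prod_{t=1}^{T-1}\frac{x-t}{T-t}.
\]
Let $A(x)$ be the polynomial of degree less than $T$ such that $t^d+A(t)=t+1$ for $1\leq t<T$ and $T^d+A(T)=0$. Define
\[
    G(x,y):=\big(x^d+A(x)+y\Lambda(x),\ y^d\big).
\]
For $a\in\{T+1,\ldots,T+M\}$, put $z_a:=a^{d^{T-1}}$, and let $a^+$ be the cyclic successor of $a$ in this set. We have $H(z_a)\neq 0$, since $z_a>T$. By Lemma \ref{lem descartes}, there is a unique polynomial map $g$ of degree at most $d-1-T$ such that
\[
    g(z_a,z_a^d)=\frac{(1,a^+)-G(z_a,z_a^d)}{H(z_a)}\qquad\text{for all } a.
\]
Set $F_{d,T}(x,y):=G(x,y)+H(x)g(x,y)$. The following is a refined form of Theorem \ref{thm plane intro}.

\begin{thm}
\label{thm plane}
The map $F_{d,T}$ is monic of degree $d$, and the point $(1,T+1)$ lies on a cycle in $\ZZ^2$ of length exactly
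\[
    (T+1)\binom{d+1-T}{2}.
\]
If $d\geq 3$ and $T=\lfloor d/3\rfloor$, this length is greater than $2d^3/27$.
\end{thm}

\begin{proof}
The terms $A$, $y\Lambda$ and $Hg$ have degree at most $d-1$, so $F_{d,T}$ is monic. It agrees with $G$ on the lines $x=1,\ldots,T$. Thus it sends $(t,y)$ to $(t+1,y^d)$ for $1\leq t<T$, and it sends $(T,y)$ to $(y,y^d)$. By the choice of $g$,
\[
    (1,a)\mapsto(2,a^d)\mapsto\cdots\mapsto(T,z_a)\mapsto(z_a,z_a^d)\mapsto(1,a^+).
\]
As $a$ varies, this produces $(T+1)M$ points. They are distinct: the first coordinate determines the position in the displayed chain, because $z_a>T$, and the second coordinate then determines $a$. If $T=\lfloor d/3\rfloor$, then $T+1>d/3$ and $M>\frac12(2d/3)^2$, which gives the last assertion.
\end{proof}

\section{Low degree examples}
\label{sec low degree}

We end with some numerical values of our bounds. Table \ref{table plane} lists the cycle lengths from Theorem \ref{thm plane} with $T=\lfloor d/3\rfloor$. It compares them with the number of parameters of a degree-$d$ endomorphism of $\PP^2$, and with the lower bound $(d+6)^2$ for $B_{2,d}$ obtained from products of the polynomials in \cite{DH}. Already for $d=20$, a single cycle exceeds both.

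\begin{table}[h]
\centering
\begin{tabular}{|c|ccccc|}
\hline
$d$ & 10 & 20 & 30 & 50 & 100\\
\hline
$P_{2,d}\geq$ & 112 & 735 & 2310 & 10115 & 77452\\
$3\binom{d+2}{2}-1$ & 197 & 692 & 1487 & 3977 & 15452\\
$(d+6)^2$ & 256 & 676 & 1296 & 3136 & 11236\\
\hline
\end{tabular}
\medskip
\caption{Cycles in the plane.}
\label{table plane}
\end{table}

Table \ref{table quadratic} specializes Theorem \ref{thm dimension} to quadratic maps. Each column is valid for all $N>W$. For $N\geq 117$, the cycle obtained from $k=2$ is longer than $8^N$, the lower bound for $B_{N,2}$ given by products.

\begin{table}[h]
\centering
\begin{tabular}{|c|cccc|}
\hline
$k$ & 1 & 2 & 3 & 4\\
\hline
$W$ & 15 & 32 & 67 & 142\\
$P_{N,2}\geq$ & $3^{N-12}$ & $15^{N-27}$ & $63^{N-60}$ & $255^{N-133}$\\
\hline
\end{tabular}
\medskip
\caption{Cycles of quadratic maps.}
\label{table quadratic}
\end{table}

\end{document}
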